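\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}

\newcommand{\E}{\mathbb{E}}

\title{Spanning bipartite subgraphs with half the connectivity
in graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A maximum cut of a graph keeps half of its edge-connectivity.
Lov\'asz asked whether some cut keeps half of the vertex-connectivity.
Belgi and Nutov gave counterexamples, and asked whether a $K$-connected graph
on $n$ vertices has a spanning bipartite subgraph of connectivity
$(1/2-o(1))K$ when $K/\log n\to\infty$.
We prove this for all graphs whose minimum degree $\delta$ satisfies
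$\delta/K\to\infty$.
The earlier bound was $\Omega(K)$.
The factor $1/2$ is best possible, and the condition on the degree cannot be
weakened to $\delta\ge DK$ for any constant $D$.
\end{abstract}

MSC: 05C40, 05D40

\section{Introduction}

Graphs are finite and simple, and logarithms are natural unless a base is shown.
We write $\kappa(G)$ for the vertex-connectivity of $G$, and call $G$
{\it $x$-connected} if $\kappa(G)\ge x$, also when $x$ is not an integer.
A {\it colouring} of $G$ is any map $\sigma:V(G)\to\{+1,-1\}$.
The edges whose ends have different colours form a spanning bipartite subgraph
$G_\sigma$, and the other edges are {\it monochromatic}.
The largest connectivity of a spanning bipartite subgraph of $G$ is
\[
 b(G)=\max_\sigma \kappa(G_\sigma).
\]

A maximum cut contains at least half of the edges of every cut, so it keeps half
of the edge-connectivity.
In 1989 Lov\'asz asked for the vertex version: does $\kappa(G)\ge 2k-1$ imply
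$b(G)\ge k$? See \cite{bn} for the history.
Belgi and Nutov \cite{bn} recently showed that the answer is negative for every
$k\ge3$.
They also found $K$-connected graphs on $n$ vertices with $\log n=\Theta(K)$ and
$b(G)\le(3/7+o(1))K$, and they raised the following

\begin{question}\label{q}
Let $G$ be a $K$-connected graph on $n$ vertices, where $K/\log n\to\infty$.
Is it true that $b(G)\ge(1/2-o(1))K$?
\end{question}

Our main result, proved in Section~\ref{main}, is an affirmative answer for all
graphs whose minimum degree is much larger than $K$.

\begin{theorem*}
For every $\varepsilon>0$ there is a constant $C$ with the following property.
If $G$ is a $K$-connected graph on $n$ vertices, $K\ge C\log n$ and
$\delta(G)\ge 400K/\varepsilon^2$, then $b(G)\ge(1/2-\varepsilon)K$.
\end{theorem*}

The earlier lower bounds on $b(G)$ were aimed at a conjecture of Thomassen
\cite{th}, that a connectivity depending only on $k$ forces $b(G)\ge k$.
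Delcourt and Ferber \cite{df} showed that connectivity $O(k^3\log n)$ is enough.
Yuster \cite{yu} lowered this to $O(k^2\log n)$, and Gutin, Hao and Zhou
\cite{ghz} to $O(k\log(n/k))$.
Christoph, Hunter and Sudakov \cite{chs} obtained the right order of magnitude in
the range of Question~\ref{q}.

\begin{theorem}
If $G$ is a $K$-connected graph on $n$ vertices and $K/\log n\to\infty$, then
$b(G)=\Omega(K)$.
\end{theorem}

A uniformly random colouring does not reach the factor $1/2$.
Join two large complete bipartite graphs by $K$ disjoint edges.
A random colouring breaks each of the two graphs into two halves.
A half meets about $K/2$ of the joining edges, and only about $K/4$ of these
survive.
Hence the edges that carry the connectivity have to be protected.
We do this in three steps.

\medskip
\noindent 1. Find disjoint, highly connected bipartite subgraphs, and reserve a
small set of vertices that ties every vertex to them, whichever colour that
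vertex receives.\\
2. Outside the reserved set, find disjoint trees that carry almost all the
connectivity between these subgraphs.\\
3. Colour each tree properly, choosing between its two proper colourings at
random.
\medskip

Only one separation can spoil the last step.
If it does, then the trees and subgraphs together are so close to bipartite that
a deterministic colouring works.

For the first step we need a theorem of Mader \cite{ma}.

\begin{theorem}\label{mader}
For every positive integer $L$, a graph of average degree at least $4L$ has an
$L$-connected subgraph.
\end{theorem}

Let $K$ be a positive integer.
An independent set $Z$ of a graph is {\it $K$-element-connected} if no set of
fewer than $K$ vertices outside $Z$ separates two vertices of $Z$.
The second step rests on a reduction of Hind and Oellermann \cite{ho}; see also
Cheriyan and Salavatipour \cite{cs}.

\begin{theorem}\label{reduction}
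If $Z$ is $K$-element-connected in $G$ and $e$ is an edge of $G-Z$, then $Z$ is
$K$-element-connected in $G-e$ or in $G/e$.
\end{theorem}

We use it in the following form.

\begin{lem}\label{trees}
If $Z$ is $K$-element-connected in $G$, then $G-Z$ contains vertex-disjoint trees
such that, for every nonempty proper subset $X$ of $Z$, at least $K$ of the trees
have both a neighbour in $X$ and a neighbour in $Z\setminus X$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{reduction} until every edge has an end in $Z$.
Each remaining vertex outside $Z$ arises from a tree of $G-Z$ by contraction, and
these trees are disjoint.
The vertices with neighbours in both $X$ and $Z\setminus X$ now separate these
two sets, so there are at least $K$ of them.
\end{proof}

Section~\ref{sampling} contains the probabilistic tools.
The examples at the end of the paper show that the factor $1/2$ is optimal, and
that $\delta/K\to\infty$ is exactly the degree condition under which it can be
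guaranteed.

\section{Keeping the connectivity under sampling}\label{sampling}

A graph on a vertex set $Z$ {\it crosses} $X\subseteq Z$ if one of its edges has
exactly one end in $X$.
We have to show that every set $X$ is crossed by many members of a family of
random graphs, and there are too many sets for a union bound.
For fixed graphs this notion is the hedge connectivity studied by Ghaffari,
Karger and Panigrahi \cite{gkp} by random contractions.
We thin the family, so that a small cut has a chance to disappear, as in
\cite{chs}.
We then estimate the number of components by a differential inequality of the
kind used for submodular functions in \cite{ccpv}.

\begin{lem}\label{cross}
Let $0<\varepsilon<1$ and $a=\lceil\log_2(4/\varepsilon)\rceil$.
Let $F_1,\dots,F_M$ be independent random graphs on a set $Z$, where
$2\le|Z|\le n$.
Suppose that
\[
 \sum_{j=1}^M\Pr(F_j\text{ crosses }X)\ge\lambda
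\]
for every nonempty proper subset $X$ of $Z$.
Then the probability that some such $X$ is crossed by at most
$(1-\varepsilon)\lambda$ of the graphs is at most
$n^ae^{-\varepsilon^2\lambda/8}$.
\end{lem}

\begin{proof}
For a graph $A$ on $Z$, let $r(A)$ be the number of its components, and put
$g(A)=r(A)^a-1$.
If $A'\subseteq A$, then $r(A')\ge r(A)$ and
$r(A')-r(A'\cup F)\ge r(A)-r(A\cup F)$ for every graph $F$ on $Z$.
Since $y^a$ is increasing and convex for $y\ge0$, it follows that
\begin{equation}\label{super}
 g(A')-g(A'\cup F)\ge g(A)-g(A\cup F).
\end{equation}

Suppose that $F$ crosses a fraction $y$ of the components of $A$.
Each of these is merged with another one, so $r(A\cup F)\le(1-y/2)r(A)$.
By convexity, $(1-y/2)^a\le1-(1-2^{-a})y$ for $0\le y\le1$.
Therefore $g(A)-g(A\cup F)\ge(1-\varepsilon/4)\,y\,g(A)$.
If $A$ is disconnected, then the hypothesis applies to each of its components,
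and if $A$ is connected, then $g(A)=0$.
Thus every fixed $A$ satisfies
\begin{equation}\label{drop}
 \sum_j\E\big[g(A)-g(A\cup F_j)\big]\ge(1-\varepsilon/4)\lambda\, g(A).
\end{equation}

Let $J$ contain each index with probability $x$, independently of everything
else.
Let $A$ be the union of the graphs $F_i$ with $i\in J$, and let $A_j$ be the
union of those with $i\in J\setminus\{j\}$.
Then $\varphi(x)=\E g(A)$ is a polynomial in $x$.
Let $F_j'$ be a new independent copy of $F_j$.
As $F_j$ is independent of $A_j$, we obtain from (\ref{super}) and (\ref{drop})
that
\begin{align*}
 -\varphi'(x)&=\sum_j\E\big[g(A_j)-g(A_j\cup F_j')\big]\\
 &\ge\sum_j\E\big[g(A)-g(A\cup F_j')\big]\ge(1-\varepsilon/4)\lambda\,\varphi(x).
\end{align*}
Hence $A$ is disconnected with probability at most
$\varphi(x)\le n^ae^{-(1-\varepsilon/4)\lambda x}$.

Now put $x=\varepsilon/2$, and condition on an outcome of $F_1,\dots,F_M$ in
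which some $X$ is crossed at most $(1-\varepsilon)\lambda$ times.
If $J$ misses the graphs that cross $X$, then $A$ is disconnected.
This happens with probability at least
\[
 (1-x)^{(1-\varepsilon)\lambda}\ge e^{-(1-\varepsilon)\lambda x/(1-x)}
 \ge e^{-(1-\varepsilon/2)\lambda x}.
\]
So these outcomes have total probability at most
$n^ae^{-\varepsilon\lambda x/4}=n^ae^{-\varepsilon^2\lambda/8}$.
\end{proof}

We also need to reserve a random set of vertices.
Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{cgghk} proved that
keeping each vertex of a $K$-connected graph with probability $p$ leaves
connectivity $\Omega(p^2K)$, provided $p^2K$ is large compared with $\log n$.
We cannot afford to lose a constant factor when $p$ is close to $1$, so we derive
the form that we need.
The use of a small dominating sample that misses the separator is taken from the
proof of the edge sampling theorem in \cite{bn}.

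\begin{lem}\label{vertex}
For any $p,\varepsilon\in(0,1)$ there is a constant $c$ such that the following
holds.
Let $G$ be a $K$-connected graph on at most $n$ vertices, where $K\ge c\log n$ is
a positive integer.
If $U$ contains each vertex independently with probability $p$, then $G[U]$ is
$(p^2-\varepsilon)K$-connected with probability at least $1-n^{-2}$.
\end{lem}

\begin{proof}
We may assume that $\varepsilon<p^2$.
Call $S\subseteq U$ a {\it small separator} if $|S|<(p^2-\varepsilon)K$ and
$G[U]-S$ is disconnected.
By the Chernoff bound, every vertex of $G$ has at least $(p-\varepsilon/2)K$
neighbours in $U$, except with probability $ne^{-\varepsilon^2K/2}$.
Let $\mathcal A$ be the event that this degree condition holds and there is a
small separator.
It is enough to prove $\Pr(\mathcal A)\le n^{-2}/2$.

Put $\theta=\varepsilon^3/256$, and let $R$ contain each vertex of $U$
independently with probability $\theta$.
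Let $\mathcal B$ be the event that every vertex of $G$ has a neighbour in $R$,
and some small separator is disjoint from $R$.
Fix a set $U$ for which $\mathcal A$ holds, and a small separator $S$.
Then $R$ misses $S$ with probability at least $(1-\theta)^K\ge e^{-2\theta K}$.
Every vertex has at least $\varepsilon K/2$ neighbours in $U\setminus S$.
So, independently, every vertex has a neighbour in $R\setminus S$ with
probability at least $1-ne^{-\theta\varepsilon K/2}\ge1/2$.
Thus
\begin{equation}\label{AB}
 \Pr(\mathcal A)\le2e^{2\theta K}\Pr(\mathcal B).
\end{equation}

To bound $\Pr(\mathcal B)$, condition on $R$.
We may assume that every vertex has a neighbour in $R$; in particular $|R|\ge2$.
The vertices outside $R$ belong to $U$ independently with probability
$p_0=p(1-\theta)/(1-p\theta)\ge p-\theta$.
Subdivide each edge of $G[R]$ once, and regard the new vertices as members
of~$U$.
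By Menger's theorem $R$ is now $K$-element-connected.
Let $T_1,\dots,T_M$ be the trees given by Lemma~\ref{trees}.
Join two vertices of $R$ in a graph $F_j$ if there is a path between them whose
inner vertices lie in $V(T_j)\cap U$.
The graphs $F_j$ are independent, because the trees are disjoint.

Suppose that $T_j$ has neighbours in both $X$ and $R\setminus X$.
Every vertex of $T_j$ has a neighbour in $R$.
Hence some path from $X$ to $R\setminus X$ has at most two inner vertices, all of
them in $T_j$.
So $F_j$ crosses $X$ with probability at least $p_0^2$, and Lemma~\ref{cross}
applies with
\[
 \lambda=p_0^2K\ge(p^2-\varepsilon/2)K\ge\varepsilon K/2 .
\]
If a small separator $S$ is disjoint from $R$, then each component of $G[U]-S$
meets $R$.
Let $X$ be the part of $R$ in one component.
If $F_j$ crosses $X$, then $T_j$ meets $S$.
So $X$ is crossed at most $|S|\le\lambda-\varepsilon K/2\le(1-\varepsilon/2)\lambda$
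times.
Lemma~\ref{cross}, used with $\varepsilon/2$, gives
$\Pr(\mathcal B)\le n^ae^{-\varepsilon^3K/64}$, where $a$ depends only on
$\varepsilon$.
By (\ref{AB}) we get $\Pr(\mathcal A)\le2n^ae^{-\varepsilon^3K/128}$, which is
small enough when $c$ is large.
\end{proof}

\section{Proof of the main theorem}\label{main}

The statement in the Introduction follows from the next one, applied with
$\varepsilon/2$ in place of $\varepsilon$.

\begin{theorem}\label{half}
For every $0<\varepsilon<1/4$ there is a constant $C$ with the following
property.
If $G$ is a $K$-connected graph on $n$ vertices, where $K\ge C\log n$ is a
positive integer, and $\delta(G)\ge100K/\varepsilon^2$, then
$b(G)\ge(1/2-2\varepsilon)K$.
\end{theorem}

\begin{proof}
We take $C$ sufficiently large in terms of $\varepsilon$, which also makes $n$
large.
Put $L=\lceil10K/\varepsilon^2\rceil$ and $K'=\lceil(1-3\varepsilon)K\rceil$.
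Notice that $\delta(G)\ge9L$.

\medskip
\noindent{\it The reserved set.}
Let $C_1,\dots,C_r$ be a maximal family of vertex-disjoint $L$-connected
bipartite subgraphs of $G$, not necessarily induced.
We call them {\it clusters}.
A graph of average degree at least $8L$ has a bipartite subgraph of average
degree at least $4L$.
So Theorem~\ref{mader} shows that $r\ge1$, and that every nonempty subgraph
disjoint from the clusters has a vertex of degree less than $8L$.
Hence we can list the vertices outside the clusters as $v_1,\dots,v_m$, so that
each has fewer than $8L$ neighbours later in the list.
Let $N^-(v_j)$ be the set of neighbours of $v_j$ in the clusters and among
$v_1,\dots,v_{j-1}$.
For a vertex $v$ of $C_i$, let $N^-(v)$ be its neighbourhood in the graph $C_i$.
In both cases $|N^-(v)|\ge L$.

Let $U$ contain each vertex independently with probability $\varepsilon$.
With positive probability all of the following hold.

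\medskip
\noindent(U1) $G-U$ is $K'$-connected.\\
(U2) For every $i$, the subgraph of $C_i$ induced by its vertices in $U$ is
$5K$-connected.\\
(U3) Every set $N^-(v)$ has at least $6K$ vertices in $U$ and at least $K$
vertices outside $U$.
\medskip

Indeed, (U1) comes from Lemma~\ref{vertex} with $p=1-\varepsilon$ and error
$\varepsilon$.
For (U2) we apply it to each cluster with $p=\varepsilon$ and error
$\varepsilon^2/2$.
The Chernoff bound gives (U3), as $(1-\varepsilon)L\ge\varepsilon L\ge40K$.
We fix such a set $U$.

\medskip
\noindent{\it The trees.}
Add new vertices $z_1,\dots,z_r$ to $G-U$, and join $z_i$ to all of
$V(C_i)\setminus U$.
By (U3) each $z_i$ has at least $K'$ neighbours.
By (U1) the new vertices form a $K'$-element-connected set.
Lemma~\ref{trees} gives disjoint trees $T_1,\dots,T_M$ in $G-U$ with the
following property, where we take $M=0$ if $r=1$.

\medskip
\noindent(T) For every partition of the clusters into two nonempty classes, at
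least $K'$ trees meet a cluster of each class.
\medskip

A colouring of the vertices in the clusters is {\it admissible} if it is proper
on each graph $C_i$.
A tree $T_j$ {\it agrees} with an admissible colouring if one of the two proper
colourings of $T_j$ coincides with it on all vertices that $T_j$ shares with the
clusters.
Let $s$ be an admissible colouring with which the fewest trees disagree.

\begin{claim}\label{unique}
If $s'$ is admissible and $s'\ne\pm s$, then at least $K'/2$ trees disagree
with~$s'$.
\end{claim}

\begin{proof}
On each cluster we have $s'=s$ or $s'=-s$, and both cases occur.
A tree that meets clusters of both kinds cannot agree with both $s$ and $s'$.
By (T), the numbers of trees that disagree with $s$ and with $s'$ add up to at
least $K'$.
The second number is at least the first.
\end{proof}

We extend $s$ to $v_1,\dots,v_m$ in this order, giving $v_j$ a colour that
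differs from the colour of at least half of $N^-(v_j)\cap U$.
By (U3), for every vertex $v$ of $G$ the set
\[
 N^*(v)=\{u\in N^-(v)\cap U: s(u)=-s(v)\}
\]
has at least $3K$ elements.
Call a tree $T_j$ {\it twisted} if one of its edges is monochromatic under $s$.

\medskip
\noindent{\it Case 1: at most $K'/2$ trees are twisted.}
We show that $G_s-S$ is connected whenever $|S|<K'/2$.
Each graph $C_i-S$ is a nonempty connected subgraph of $G_s-S$.
Each $v_j$ outside $S$ has a neighbour in $N^*(v_j)\setminus S$, so by induction
on $j$ it is connected to a cluster.
By (T), the two classes of any partition of the clusters are joined by a tree
that is not twisted and avoids $S$.
This tree is a subgraph of $G_s-S$.
Hence $G_s-S$ is connected, and $b(G)\ge K'/2\ge(1/2-2\varepsilon)K$.

\medskip
\noindent{\it Case 2: more than $K'/2$ trees are twisted.}
Here $r\ge2$.
We define a random colouring $\sigma$.
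Each tree receives one of its two proper colourings, and each vertex outside the
trees receives one of the two colours.
All choices are uniform and independent.
In particular every tree is a subgraph of $G_\sigma$.

The {\it sign} of a vertex $v$ is $\tau(v)=\sigma(v)s(v)$.
An edge of $G_s$ whose ends have the same sign belongs to $G_\sigma$.
Let $C_i^+$ and $C_i^-$ be the subgraphs of $C_i$ induced by its positive and by
its negative vertices in $U$, respectively.
They are subgraphs of $G_\sigma$, and we call them {\it anchors}.
Since $U$ is disjoint from the trees, the signs on $U$ are uniform and
independent.
Apply Lemma~\ref{vertex} to the graphs in (U2) with $p=1/2$ and error $1/20$, and
apply the Chernoff bound to the sets $N^*(v)$.
With probability greater than $1/2$ we obtain the following.

\medskip
\noindent(A1) Every anchor is $K$-connected.\\
(A2) Every set $N^*(v)$ contains at least $K$ vertices of each sign.
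\medskip

We index the anchors by $Z=\{1,\dots,r\}\times\{+,-\}$, and write $Z^+$ and $Z^-$
for the sets of positive and of negative indices.
Let $F_j$ be the graph on $Z$ whose edges are all pairs from the set
\[
 \{(i,\tau(v)) : 1\le i\le r,\ v\in V(T_j)\cap V(C_i)\}.
\]
It depends only on the colouring of $T_j$, so $F_1,\dots,F_M$ are independent.
Call $X\subseteq Z$ {\it ordinary} if it is none of $\emptyset$, $Z$, $Z^+$,
$Z^-$.

\begin{claim}\label{expect}
If $X$ is ordinary, then $\sum_j\Pr(F_j\text{ crosses }X)\ge K'/2$.
\end{claim}

\begin{proof}
Let $x_i=|X\cap\{(i,+),(i,-)\}|$.
Suppose first that the numbers $x_i$ are not all equal.
By (T), at least $K'$ trees contain vertices $v\in V(C_i)$ and $v'\in V(C_{i'})$
for some $i,i'$ with $x_i\ne x_{i'}$.
The sign of any one vertex is uniform.
So the events $(i,\tau(v))\in X$ and $(i',\tau(v'))\in X$ have probabilities
$x_i/2$ and $x_{i'}/2$.
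These differ by at least $1/2$.
Thus with probability at least $1/2$ exactly one of the events occurs, and then
the graph $F_j$ of this tree crosses $X$.

In the remaining case $x_i=1$ for every $i$.
Let $s'$ be equal to $s$ on $C_i$ if $(i,+)\in X$, and to $-s$ otherwise.
Then $s'$ is admissible, and it differs from $s$ and $-s$ on the clusters because
$X$ is ordinary.
For $v\in V(C_i)$ we have $(i,\tau(v))\in X$ if and only if $\sigma(v)=s'(v)$.
If $T_j$ disagrees with $s'$, then $\sigma$ equals neither $s'$ nor $-s'$ on the
vertices that $T_j$ shares with the clusters.
So $F_j$ crosses $X$ in both outcomes, and Claim~\ref{unique} completes the
proof.
\end{proof}

For a pair $i,i'$, identify the points $(i,+)$ and $(i',-)$ of $Z$.
Every nonempty proper subset of the resulting set corresponds to an ordinary
subset of $Z$.
By Claim~\ref{expect}, Lemma~\ref{cross} applies to the images of the graphs
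$F_j$, with $\lambda=K'/2$.
Every ordinary set arises for some pair $i,i'$, since only $Z^+$ and $Z^-$
separate all positive points from all negative ones.
Therefore the next property fails with probability at most
$n^{a+2}e^{-\varepsilon^2K'/16}<1/2$.

\medskip
\noindent(A3) Every ordinary set is crossed by more than $(1-\varepsilon)K'/2$ of
the graphs $F_j$.
\medskip

Fix a colouring $\sigma$ that satisfies (A1), (A2) and (A3), and let $S$ be a set
of at most $(1-\varepsilon)K'/2$ vertices.
By (A1), the remainder of each anchor is nonempty and connected in $G_\sigma-S$.
By (A2), every vertex $v\notin S$ has a neighbour in $N^*(v)\setminus S$ of its
own sign, and the edge between them lies in $G_\sigma$.
Hence in $G_\sigma-S$ a vertex $v$ of $C_i$ is connected to the anchor
$(i,\tau(v))$.
By induction on $j$, each $v_j\notin S$ is connected to some anchor of sign
$\tau(v_j)$.

Suppose that $G_\sigma-S$ is disconnected, and let $X$ index the anchors in one
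component.
Every component contains an anchor, so $X\ne\emptyset$ and $X\ne Z$.
If $X$ is ordinary, then by (A3) there is a tree $T_j$ that avoids $S$ and for
which $F_j$ crosses $X$.
This tree connects an anchor in $X$ to an anchor outside $X$, a contradiction.

So $X$ is $Z^+$ or $Z^-$.
By the assumption of Case~2, some twisted tree avoids $S$.
It has an edge $uv$ with $s(u)=s(v)$ and $\sigma(u)\ne\sigma(v)$.
The ends of this edge have opposite signs.
Therefore it connects a positive anchor to a negative one, again a contradiction.

We conclude that
$b(G)\ge(1-\varepsilon)(1-3\varepsilon)K/2\ge(1/2-2\varepsilon)K$.
\end{proof}

\section*{Discussion}

We show that the factor $1/2$ and the two hypotheses of Theorem~\ref{half} are
all needed.
Like the examples in \cite{bn}, ours are built from complete bipartite graphs
joined by matchings.

We call the colours red and blue.
A {\it biclique} is a copy of $K_{d,d}$ with a left and a right side, where
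$d\ge K$.
It stays connected when fewer than $K$ vertices are deleted.
A colouring $\sigma$ divides a biclique $B$ into two {\it halves}: $B^+$ consists
of the red left and the blue right vertices, and $B^-$ of the others.
No edge of $G_\sigma$ joins the two halves.
Let $N_\sigma(X)$ be the set of vertices outside $X$ with a $G_\sigma$-neighbour
in $X$.
We repeatedly use that $\kappa(G_\sigma)\le|N_\sigma(X)|$ whenever $X$ is
nonempty and $X\cup N_\sigma(X)\ne V(G)$.

\medskip
\noindent{\it The factor $1/2$.}
Let $K$ be even, and join two bicliques by $K$ disjoint edges.
Half of them run from left to left, and half from left to right.
The graph is $K$-connected.
If some biclique has two nonempty halves, then one of these meets at most $K/2$
joining edges.
Otherwise exactly $K/2$ joining edges belong to $G_\sigma$.
So $b(G)\le K/2$, however large $d$ is.

\medskip
\noindent{\it The condition on $K$.}
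Let $K=11u$, and let $T$ be a set of $K$ vertices of a graph.
We {\it attach a trap} to $T$ as follows.
Divide $T$ into sets $T_0,T_1,T_2$ of sizes $5u,3u,3u$, and take two new
bicliques $B_1$ and $B_2$.
For $i=1,2$, match $5u$ left vertices of $B_i$ to $T_0$, and $3u$ right vertices
of $B_i$ to $T_i$.
Add $2u$ edges from the left side of $B_1$ to the left side of $B_2$, and $u$
edges from the left side of $B_1$ to the right side of $B_2$.
Each vertex of the bicliques is used for at most one of these edges.

\begin{lem*}
Attaching a trap preserves $K$-connectivity.
If a trap is attached to $T$, and $T$ is monochromatic under $\sigma$, then
$\kappa(G_\sigma)\le5K/11$.
\end{lem*}

\begin{proof}
There are $K$ disjoint edges leaving each of $B_1$, $B_2$ and $B_1\cup B_2$.
This proves the first statement.

For the second, let $T$ be blue.
In $G_\sigma$ the neighbours of $B_i^+$ in $T$ lie in $T_0$, and those of $B_i^-$
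lie in $T_i$.
A left--left edge of $G_\sigma$ between the bicliques joins halves of opposite
signs, and a left--right edge joins halves of the same sign.
If $B_1^-$ and $B_2^-$ are both empty, then $N_\sigma(B_1\cup B_2)\subseteq T_0$.
If exactly one of them is nonempty, then it has at most $3u+2u$ neighbours.
If both are nonempty, then
$|N_\sigma(B_1^-)|+|N_\sigma(B_2^-)|\le6u+2u+2u$.
In each case we have a nonempty set with at most $5u$ neighbours.
\end{proof}

Take $d=K^2$, choose $2K-1$ vertices of $K_{d+1}$, and attach a trap to every
$K$-subset of them.
In any colouring one of these subsets is monochromatic.
So the graph is $K$-connected, it has $\delta(G)=K^2$ and $\log n=O(K)$, and
$b(G)\le5K/11$.

\medskip
\noindent{\it The condition on the degree.}
No fixed ratio $\delta/K$ serves for all $\varepsilon$ in Theorem~\ref{half}.

\begin{prop*}
For every positive integer $D$ there is a $\gamma>0$ such that, for infinitely
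many $K$, some $K$-connected graph $G$ on $O_D(K^3)$ vertices has
$\delta(G)\ge DK$ and $b(G)<(1/2-\gamma)K$.
\end{prop*}

\begin{proof}
Let $K$ be a large multiple of $33D$, and put
\[
 t=3D-1,\quad P=\frac12\binom{2t}{t},\quad \gamma=\frac{3}{100PD},\quad
 N=10^4PD,
\]
\[
 d=DK,\quad u=K/11,\quad \ell=10u,\quad c=\ell/(6D).
\]
Thus $\gamma\le0.01$ and $2c(t+1)+u=K$.

We start with a complete graph on more than $d$ and at most $O_D(K)$ vertices,
the {\it core}.
In it we choose disjoint sets $H_1,\dots,H_c$, each identified with
$\{1,\dots,2t\}$.
Let $\mathcal I$ be the family of all $t$-subsets of these sets.
We also choose a set $Y$ of $u$ further core vertices, and one further core
vertex $a_I$ for each $I\in\mathcal I$.
Then we add the following.

\begin{enumerate}
\item For each $I\in\mathcal I$, a set $W_I=\{w_{I,1},\dots,w_{I,\ell}\}$ of new
vertices, all joined to $a_I$.
\item For each of the $P$ partitions of $\{1,\dots,2t\}$ into two $t$-sets, and
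each $i\le\ell$, a collection of $K/3$ {\it forcing} bicliques.
The partition determines $2c$ disjoint sets $I\in\mathcal I$.
In each of these bicliques, and for each such $I$, take $t+1$ unused left
vertices, join all of them to $w_{I,i}$, and match $t$ of them to $I$.
\item For each $I\in\mathcal I$, a collection of $21$ {\it testing} bicliques,
each having $\ell$ left vertices matched to $W_I$.
\end{enumerate}

In each of these bicliques we match $u$ further left vertices, its {\it handle},
to $Y$.
We divide the forcing bicliques into batches of size between $N$ and $2N$.
The $21$ testing bicliques of each $I$ also form a batch.
For every $11$ bicliques in a common batch we attach a trap to the union of their
handles.
This completes $G$.

There are $O_D(K^2)$ bicliques, so $G$ has $O_D(K^3)$ vertices.
Each $w_{I,i}$ has $(t+1)K/3=d$ neighbours in forcing bicliques and $22$ other
neighbours.
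Hence $\delta(G)\ge DK$.
Each forcing biclique has $K$ disjoint paths to the core: its $2ct+u$ matching
edges, and $2c$ paths through the vertices $w_{I,i}$ to the vertices $a_I$.
Each testing biclique has $K$ disjoint edges to $W_I\cup Y$.
Together with the Lemma this shows that $G$ is $K$-connected.

Put $k=(1/2-\gamma)K\ge0.49K$, and suppose that $G_\sigma$ is $k$-connected.
Call a forcing or testing biclique {\it split} if its handle has both colours.
By the Lemma, no batch has $11$ red handles or $11$ blue handles.
So in each batch all but at most $20$ bicliques are split.

Let $B$ be split.
A handle vertex has only $O_D(1)$ neighbours outside $B$, so it has a
$G_\sigma$-neighbour on the right side of $B$.
Hence the right side has both colours.
Deleting the handle from $B^+$ and $B^-$ therefore leaves nonempty sets $X^+$ and
$X^-$, and $|N_\sigma(X^\pm)|\ge k$.
Let $O$ be the set of the $\ell$ vertices outside $B$ that are adjacent in $G$ to
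$X^+\cup X^-$.
The set $N_\sigma(X^+)$ consists of red handle vertices and blue vertices of $O$,
and $N_\sigma(X^-)$ consists of blue handle vertices and red vertices of $O$.

For each $I$ some testing biclique is split, and its set $O$ is $W_I$.
Thus $W_I$ has at least $k-u$ vertices of each colour.

Call an edge between a forcing biclique and $H_1\cup\dots\cup H_c$ {\it lost} if
it is monochromatic.
For a split biclique, the core end of a lost edge lies in neither $N_\sigma(X^+)$
nor $N_\sigma(X^-)$.
So this biclique has at most $K-2k=2\gamma K$ lost edges.
Any other forcing biclique has at most $K$.
The total number of lost edges is therefore at most
\[
 \frac{P\ell K}{3}\Big(2\gamma+\frac{20}{N}\Big)K=0.062\cdot2cK^2 .
\]

On the other hand, each of $H_1,\dots,H_c$ has at least two monochromatic
$t$-subsets.
Let $I$ be one of these, say red, and let $w\in W_I$ be blue.
Then $w$ has at least $k-22$ red neighbours in forcing bicliques.
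All but at most $K/3$ of them are matched to $I$, and these matching edges are
lost.
Different vertices $w$ give different edges.
For large $K$ the number of lost edges is thus at least
\[
 2c\,(k-u)(k-K/3-22)>0.0625\cdot2cK^2,
\]
since $(0.49-1/11)(0.49-1/3)>0.0625$.
This is a contradiction.
\end{proof}

We have not determined how fast the loss tends to zero.
For $\delta(G)\ge DK$ and $K/\log n\to\infty$, Theorem~\ref{half} shows that
$b(G)/K$ falls short of $1/2$ by at most $O(D^{-1/2})+o(1)$, while the loss in
the Proposition is exponentially small in $D$.

\begin{thebibliography}{99}

\bibitem{bn} A.~Belgi and Z.~Nutov,
Preserving node connectivity: edge sampling, orientations and a question of
Lov\'asz, arXiv:2612.34646, 2026.

\bibitem{ccpv} G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak,
Maximizing a monotone submodular function subject to a matroid constraint,
{\it SIAM J. Comput.} 40 (2011), 1740--1766.

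\bibitem{cgghk} K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler and
F.~Kuhn, Tight bounds on vertex connectivity under sampling,
{\it ACM Trans. Algorithms} 13 (2017).

\bibitem{cs} J.~Cheriyan and M.~R.~Salavatipour,
Packing element-disjoint Steiner trees,
{\it ACM Trans. Algorithms} 3 (2007).

\bibitem{chs} M.~Christoph, Z.~Hunter and B.~Sudakov,
Thinning and sprinkling: from robust sampling to almost Hamiltonicity,
arXiv:2609.30165, 2026.

\bibitem{df} M.~Delcourt and A.~Ferber,
On a conjecture of Thomassen,
{\it Electron. J. Combin.} 22 (2015).

\bibitem{gkp} M.~Ghaffari, D.~R.~Karger and D.~Panigrahi,
Random contractions and sampling for hypergraph and hedge connectivity,
{\it Proc. 28th ACM--SIAM Symposium on Discrete Algorithms}, 2017.

\bibitem{ghz} G.~Gutin, Y.~Hao and Y.~Zhou,
An $O(k\log(n/k))$ bound on spanning bipartite connectivity,
arXiv:2609.23262, 2026.

\bibitem{ho} H.~R.~Hind and O.~Oellermann,
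Menger-type results for three or more vertices,
{\it Congr. Numer.} 113 (1996), 179--204.

\bibitem{ma} W.~Mader,
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser
Kantendichte, {\it Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{th} C.~Thomassen,
Configurations in graphs of large minimum degree, connectivity, or chromatic
number, {\it Ann. New York Acad. Sci.} 555 (1989), 402--412.

\bibitem{yu} R.~Yuster,
Highly connected graphs have highly connected spanning bipartite subgraphs,
{\it Electron. J. Combin.} 31 (2024).

\end{thebibliography}

\end{document}
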